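\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}

\title{\sc Random Surface Growth with a Wall in an Arbitrary Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
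We determine the large time behaviour of Assiotis's growth process with a wall, for arbitrary position-dependent jump rates bounded away from zero and infinity. The height at any point and any time is shown to have the law of the number of positive eigenvalues of an explicit random matrix. A limit shape exists if and only if the generator of the underlying birth and death chain has a density of states. In that case, with no further hypothesis, the fluctuations converge to the Gaussian free field. This covers periodic, quasi-periodic and random rates, and slow or fast regions. Every spectral gap produces a facet, and there can be infinitely many. We also find the local statistics in the bulk and the variance of the height. Near the wall the variance depends on the spectral type. At distance $t^a$, with $a\ne\frac12$, it is $(a+o(1))\log t/2\pi^2$ on the absolutely continuous spectrum of an ergodic environment, but $((2a-1)_++o(1))\log t/2\pi^2$ for i.i.d.\ rates.
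\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Scaling limits of growth models in inhomogeneous space}

The push-block dynamics of Borodin and Ferrari \cite{BF} are a basic solvable model of surface growth in $2+1$ dimensions. The surface has a limit shape, determinantal local statistics and Gaussian free field fluctuations. The same is true of the version with a wall, by work of Borodin and Kuan \cite{BK} and Kuan \cite{Kuan}. In these models the jump rates do not depend on the position, except at the wall.

Assiotis \cite{A} discovered that the model with a wall stays determinantal when the particles use the rates of an arbitrary birth and death chain. He computed the correlation kernel in terms of the orthogonal polynomials of the chain and found its limit at a bounded distance from the wall. The first problem left open in \cite[Section 1.6]{A} is to find the other scaling limits, for instance with slow or fast regions or with periodic or trigonometric rates, and to decide whether they survive perturbations of the rates. The apparent obstacle is that general orthogonal polynomials have no usable asymptotics.

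We solve this problem for the limit shape, the fluctuation field and the bulk local statistics, for all rates bounded away from zero and infinity. We then study the region between the wall and the bulk, where disorder changes the roughness of the surface.

\subsection{The alternating construction and a random matrix identity}

Fix $\Lambda\ge1$. An \textit{environment} is a pair of functions on $\mathbb N=\{0,1,\dots\}$ with
\[
\mu(0)=0,\qquad \Lambda^{-1}\le\lambda(i),\,\mu(i+1)\le\Lambda\quad\text{for } i\in\mathbb N .
\]
Particles live in $\mathbb N$ on levels labelled $(0,1),(1,1),(1,2),(2,2),\dots$. The configurations $y,z,y'$ on the consecutive levels $(n-1,n),(n,n),(n,n+1)$ interlace:
\[
y_1\le z_1<y_2\le\dots<y_n\le z_n,\qquad y'_1\le z_1<y'_2\le\dots\le z_n<y'_{n+1}.
\]
A particle at $i$ on a level $(n-1,n)$ tries to jump right at rate $\lambda(i)$ and left at rate $\mu(i)$. On a level $(n,n)$ the rates are $\mu(i+1)$ and $\lambda(i)$. A jump that would break the interlacing with the level below is blocked. A jump that is carried out pushes particles on higher levels as needed. Initially the $k$-th particle of every level is at $k-1$. This is the \textit{alternating construction} of \cite{A}. Its height function is
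\[
\HH_t(x,n)=\#\{\text{particles of level $(n-1,n)$ in $\{0,\dots,x-1\}$ at time $t$}\},
\]
with $\HH_t(x,0)=0$. It changes by at most one when $x$ or $n$ changes by one. The symbols $\E$ and $\Var$ always refer to a fixed environment.

Let $\J$ be the symmetric tridiagonal matrix on $\ell^2(\mathbb N)$ with
\[
\J_{ii}=\lambda(i)+\mu(i),\qquad \J_{i-1,i}=b_i=\sqrt{\lambda(i-1)\mu(i)}.
\]
It is conjugate to minus the generator of the chain, and its spectrum lies in $[0,4\Lambda]$. Let $\mathfrak w$ be its spectral measure at the site $0$, and let $p_i$ be the orthonormal polynomials of $\mathfrak w$. We write $\Pi_x$ for the projection on the first $x$ coordinates, $\J_x$ for the top left $x\times x$ block of $\J$, and $E^x_1,\dots,E^x_x$ for its eigenvalues. These are the zeros of $p_x$.

\begin{thm}\label{thm:matrix}
Let $x,n\ge1$ and $t>0$. Let $\xi=(\xi_1,\dots,\xi_x)$ have law proportional to
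\begin{equation}\label{OPE}
\prod_{j<k}(\xi_j-\xi_k)^2\prod_{j}\mathfrak w(d\xi_j),
\end{equation}
and put $\Xi=\operatorname{diag}(\xi)$. Let $Z$ be an independent $x\times n$ matrix of independent standard complex Gaussians. Then $\HH_t(x,n)$ has the law of the number of positive eigenvalues of $ZZ^*-t\,\Xi$.
\end{thm}

\subsection{Limit shape and Gaussian free field}

To include slow and fast regions of macroscopic size, we allow the environment to depend on the observation time $t$, with $\Lambda$ fixed. We say that \textit{the density of states exists} if for every $\chi>0$ there is a measure $\M_\chi$ such that, with $x=\lfloor\chi t\rfloor$,
\begin{equation}\label{D}
\frac1t\sum_{j=1}^{x}\delta_{E_j^x}\longrightarrow\M_\chi\quad\text{weakly as }t\to\infty. \tag{D}
\end{equation}
Every sequence of times has a subsequence along which \eqref{D} holds. For periodic rates, and almost surely for stationary ergodic rates, \eqref{D} holds with $\M_\chi=\chi\mathsf N$, where $\mathsf N$ is the usual density of states of $\J$ (see \cite{Teschl}).

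Let $\mathbb H$ be the upper half-plane and put
\[
\Phi_\chi(z)=z+\int\frac{z}{z-E}\,\M_\chi(dE).
\]
For $\nu\in\mathbb H$ the equation $\Phi_\chi(z)=\nu$ has a unique solution $\Omega(\chi,\nu)$ in $\mathbb H$, and this solution extends continuously to real $\nu$. The \textit{liquid region} is
\[
\mathcal L=\{(\chi,\nu)\in(0,\infty)^2:\Im\Omega(\chi,\nu)>0\},
\]
and $\Omega:\mathcal L\to\mathbb H$ is a homeomorphism. These facts are proved in Section \ref{sec:omega}.

\begin{thm}\label{thm:shape}
Assume \eqref{D}. Then, locally uniformly and in probability,
\[
\frac1t\HH_t(\lfloor\chi t\rfloor,\lfloor\nu t\rfloor)\longrightarrow\mathfrak h(\chi,\nu)=\frac1\pi\int_0^\nu\arg\Omega(\chi,\nu')\,d\nu'.
\]
Conversely, if the left side has a deterministic limit in probability for all $\chi,\nu$, then \eqref{D} holds, and the limit determines $(\M_\chi)_{\chi>0}$.
\end{thm}

For $z,w\in\mathbb H$ let
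\[
\mathcal G(z,w)=\frac1{2\pi^2}\log\left|\frac{z-\bar w}{z-w}\right|,
\]
and put $\mathcal G=0$ if $z$ or $w$ is real. This is the covariance of $\pi^{-1/2}$ times the Gaussian free field on $\mathbb H$ with zero boundary values.

\begin{thm}\label{thm:gff}
Assume \eqref{D}. For every continuous compactly supported real function $f$ on $[0,\infty)^2$, the random variable
\[
\langle f\rangle_t=\frac1{t^2}\sum_{x,n\ge1}f\Big(\frac xt,\frac nt\Big)\big(\HH_t(x,n)-\E\HH_t(x,n)\big)
\]
converges in law to a centred Gaussian with variance
\[
\int_{\mathcal L}\int_{\mathcal L}f(v)f(v')\,\mathcal G(\Omega(v),\Omega(v'))\,dv\,dv'.
\]
\end{thm}

So whenever there is a limit shape, the fluctuations around the mean are those of the free field, with the same constant as in the homogeneous model. The environment only changes the conformal structure.

\begin{cor}\label{cor}
\begin{enumerate}
\item Two environments satisfying \eqref{D} have the same limit shape if and only if they have the same density of states, and then they have the same limiting fluctuation field. This is the case if $\sum_{i\le\chi t}(|\lambda(i)-\lambda'(i)|+|\mu(i)-\mu'(i)|)=o(t)$ for every $\chi$.
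\item Let $\M_\chi=\chi\mathsf N$, and let $I$ be a bounded gap of the support of $\mathsf N$. Then $\mathfrak h(\chi,\nu)=\chi\,\mathsf N([0,\inf I])$ on a neighbourhood of $\{0\}\times I$ in the quadrant.
\end{enumerate}
\end{cor}

Here is a trigonometric example. Let $v_i=c+2c'\cos(2\pi\beta i+\vartheta)$ with $\beta$ irrational, $c'>0$ and $c>2+2c'$. Put $\lambda(0)=v_0$, $\mu(i)=1/\lambda(i-1)$ and $\lambda(i)=v_i-\mu(i)$. Then $\J-c$ is the almost Mathieu operator on the half-line, and $\mathsf N$ is supported on a Cantor set \cite{AJ}. The limit shape therefore has infinitely many facets, all with different slopes, and they are dense along the wall.

\subsection{Local statistics and roughness}

The next two results are uniform in the environment and do not need \eqref{D}. For $\xi\in[0,4\Lambda]^x$ and $z\in\mathbb H$ put
\[
S_\xi(z)=n\log z-tz-\sum_{j=1}^x\log(z-\xi_j).
\]

\begin{defn}
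The list $\xi$ is $A$-regular for $(n,t)$ if $x,n\le At$ and $S_\xi$ has a critical point $\omega\in\mathbb H$ such that, with $\eta=\Im\omega$,
\[
\frac1A\le|\omega|\le A,\qquad \eta\ge\frac{\log t}{A\sqrt t},\qquad \sum_j\frac{\eta^2\xi_j^2}{|\omega-\xi_j|^4}\ge\frac tA .
\]
The point $(x,n,t)$ is $A$-regular if the list $(E^x_j)$ is.
\end{defn}

The critical point is unique, by \eqref{factor} below. Under \eqref{D} we have $zS'(z)/t\to\nu-\Phi_\chi(z)$. So, by Hurwitz's theorem, the points with $(x/t,n/t)$ in a compact subset of $\mathcal L$ are $A$-regular for some $A$ and all large $t$, and $\omega-\Omega(x/t,n/t)\to0$.

Let $G(z)=(z-\J)^{-1}$. For $i<j$ let $W_{ij}(z)=\det(z-\J_{(i,j)})/(b_{i+1}\cdots b_j)$, where $\J_{(i,j)}$ is the block of $\J$ on the sites strictly between $i$ and $j$. For $i\ge j$ let $W_{ij}=0$. The points $\omega,\bar\omega$ cut the positively oriented circle $\mathsf C=\{|z|=|\omega|\}$ into a left arc $\mathsf C_-$ and a right arc $\mathsf C_+$.

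\begin{thm}\label{thm:local}
Let $(x,n,t)$ be $A$-regular with $\eta\ge1/A$. For $i,j$ within $A$ of $x$ and $n',m'$ within $A$ of $n$, the correlation kernel \eqref{kernel} of the particles satisfies
\[
\K(n',i;m',j)=\frac1{2\pi\ii}\int_{\mathsf C_-}z^{n'-m'}G_{ij}(z)\,dz-\frac1{2\pi\ii}\int_{\mathsf C_+}z^{n'-m'}W_{ij}(z)\,dz+O(t^{-1/2}).
\]
\end{thm}

Thus the distant environment enters the local statistics only through the number $\omega$. For $z\in\mathbb H$ define, with $\|\cdot\|_2$ the Hilbert--Schmidt norm,
\[
\mathcal V_x(z)=\pi^{-2}\big\|\Pi_x\arg(z-\J)(1-\Pi_x)\big\|_2^2 .
\]

\begin{thm}\label{thm:var}
At every $A$-regular point, $\mathcal V_x(\omega)=O(\log(2+1/\eta))$ and
\[
\Var\HH_t(x,n)=\frac1{2\pi^2}\log(t\eta^2)+\mathcal V_x(\omega)+O\big(1+\mathcal V_x(\omega)^{1/2}\big).
\]
Along any sequence of $A$-regular points with $t\to\infty$, the standardized height converges in law to a standard Gaussian.
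\end{thm}

In both theorems $t\ge t_0(A,\Lambda)$, and the constants depend only on $A$ and $\Lambda$. In particular the variance is $\frac1{2\pi^2}\log t+O(1)$ on compact subsets of the liquid region.

Near the wall the term $\mathcal V_x$ matters. Let $(\lambda(i),\mu(i))_{i\in\mathbb Z}$ be stationary and ergodic with values in $[\Lambda^{-1},\Lambda]^2$. We restrict it to $\mathbb N$ and replace $\mu(0)$ by $0$. Let $\varrho$ be the density of the absolutely continuous part of $\mathsf N$. Let $\Sigma_{ac}$ be the essential support of the absolutely continuous spectrum of $\J$, which is not random. We call the environment \textit{i.i.d.}\ if the pairs $(\lambda(i),\mu(i))$ are independent and not almost surely constant. In that case $\Sigma_{ac}$ is a null set.

\begin{thm}\label{thm:layer}
For Lebesgue almost every $\alpha>0$ and every $a\in(0,1)\setminus\{\frac12\}$, in probability with respect to the environment,
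\[
\frac{2\pi^2}{\log t}\Var\HH_t(\lfloor t^a\rfloor,\lfloor\alpha t\rfloor)\longrightarrow
\begin{cases}
a&\text{if }\alpha\in\Sigma_{ac},\\
0&\text{if }\alpha\notin\Sigma_{ac}\text{ and }a<\frac12,\\
2a-1&\text{for i.i.d.\ rates, if }\varrho(\alpha)>0\text{ and }a>\frac12 .
\end{cases}
\]
In the first and third cases the standardized height is asymptotically Gaussian.
\end{thm}

So i.i.d.\ disorder, however weak, removes the logarithmic roughness in a layer of width $t^{1/2+o(1)}$ along the wall. The roughness then increases with the distance and reaches its homogeneous value in the bulk. If all the rates are independent with $C^1$ densities, the condition $\varrho(\alpha)>0$ holds $\mathsf N$-almost everywhere (Remark \ref{rmk:wegner}).

\subsection{Earlier work and methods}

The Jacobi family of rates was analysed near the wall by Cerenzia and Kuan \cite{CK}. Chains that jump in one direction only, in inhomogeneous space, are studied in \cite{Petrov,A2,AN}. Their generator is triangular, so the spectral phenomena above do not occur. Free field fluctuations are known for periodic Aztec diamonds \cite{BN}. Limit theorems for the one-periodic Aztec diamond in a random environment are proved in \cite{BPZ,Z} with Schur generating functions. Moulard and Toninelli \cite{MT} study the free energy and correlations of dimers with layered disorder, where, as here, the transfer matrices do not commute. We know of no earlier limit shape or fluctuation theorem for the alternating construction with general rates.

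Theorem \ref{thm:matrix} is a finite time version of the duality between discrete and continuous ensembles of Borodin and Olshanski \cite[Section 3]{BO}, which corresponds to $t,n\to\infty$ with $x$ fixed. Its proof uses the observation of Ermakov and Zolotukhin \cite{EZ} that an orthogonal projection is an average of interpolations at random nodes; see also \cite{KL}. For Theorem \ref{thm:gff} we sum the height along vertical lines with geometric weights, as one does for Schur measures \cite{Ok}, and we use the cycle identity of Kenyon \cite{Ken}. Only values of the polynomials far from the spectrum are then needed. For Theorems \ref{thm:local} and \ref{thm:var} we construct descent contours that depend on the environment only through $\omega$. Our estimates for the ensemble \eqref{OPE} follow the operator approach of Breuer and Duits \cite{BD}. The quantity $\mathcal V_x$ is a smoothed particle number variance for free fermions. Its dependence on the spectral type is familiar from the study of area laws, see \cite{PS}.

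\subsection{Outlook and questions}

\begin{itemize}
\item (\textbf{The critical distance}) Theorem \ref{thm:layer} omits $a=\frac12$. For i.i.d.\ rates we expect a non-trivial random limit on this scale.
\item (\textbf{Other singular spectra}) For $a>\frac12$ and $\alpha\notin\Sigma_{ac}$ we treat only i.i.d.\ rates. Other environments would need an analogue of Lemma \ref{lem:meso}.
\item (\textbf{Facet boundaries}) We do not study the fluctuations of the boundary of $\mathcal L$.
\end{itemize}

\subsection{Contents of the paper}

Section \ref{sec:kernel} rewrites the kernel of \cite{A}. Section \ref{sec:one} proves Theorem \ref{thm:matrix} and shows that the height is a sum of independent Bernoulli variables. Section \ref{sec:gff} proves Theorems \ref{thm:shape} and \ref{thm:gff} and Corollary \ref{cor}. Section \ref{sec:contours} proves Theorems \ref{thm:local} and \ref{thm:var}, and Section \ref{sec:ergodic} proves Theorem \ref{thm:layer}. Throughout, $f[z,w]=(f(z)-f(w))/(z-w)$, and $c,C$ are positive constants that may change from line to line.

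\section{Orthogonal polynomials and the correlation kernel}\label{sec:kernel}

Let $r_i(z)=G_{i0}(z)=\int p_i(y)(z-y)^{-1}\mathfrak w(dy)$. We use the standard identities
\begin{equation}\label{GW}
r_ip_j=G_{ij}+W_{ij},\qquad b_x(p_xr_{x-1}-p_{x-1}r_x)=1,\qquad \frac{p_{x-1}(z)}{p_x(z)}=b_x(z-\J_x)^{-1}_{x-1,x-1}.
\end{equation}
For the first, note that $r_ip_j-G_{ij}=\int p_i(y)\,p_j[z,y]\,\mathfrak w(dy)$. This vanishes for $j\le i$, equals $1/b_{i+1}$ for $j=i+1$, and then follows the three term recurrence in $j$. The second identity follows from the first, and the third is Cramer's rule.

Write $(n,i)$ for the site $i$ on level $(n-1,n)$. The polynomials of \cite{A} are $Q_i=(-1)^i\pi(i)^{-1/2}p_i$, where $\pi(\cdot)$ is the reversible measure of the chain. After conjugation by this factor, \cite[Theorem 1.3]{A} states that the particles on these levels form a determinantal process at time $t$, with kernel
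\begin{equation}\label{kernel}
\K(n,i;m,j)=\frac1{2\pi\ii}\oint\!\!\int\frac{y^ne^{-ty}\,p_i(y)p_j(w)}{w^me^{-tw}\,(y-w)}\,\mathfrak w(dy)\,dw+\one(n\ge m)(\J^{n-m})_{ij}.
\end{equation}
Unless stated otherwise, contours are positively oriented circles centred at $0$ of radius larger than $4\Lambda$. Let $\mathcal I^<$ and $\mathcal I^>$ denote
\[
\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{z^ne^{-tz}\,r_i(z)p_j(w)}{w^me^{-tw}\,(z-w)}\,dz\,dw
\]
taken over $|z|<|w|$ and over $|z|>|w|$ respectively. The first term of \eqref{kernel} is $\mathcal I^<$. Taking the residue at $z=w$ and using \eqref{GW}, we get
\begin{equation}\label{two}
\K(n,i;m,j)=\mathcal I^<+\frac1{2\pi\ii}\oint z^{n-m}G_{ij}(z)\,dz=\mathcal I^>-\frac1{2\pi\ii}\oint z^{n-m}W_{ij}(z)\,dz .
\end{equation}
We use \eqref{two} to define $\K$ for all $n,m\in\mathbb Z$, and we write $\K_{nm}$ for the matrix $\K(n,\cdot\,;m,\cdot)$.

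\begin{lem}\label{lem:K}
\begin{enumerate}
\item If $m\le0$, then $\K(n,i;m,j)=0$ unless $n<m$ and $i<j$.
\item For all $n,m$ we have $\K_{nm}-\K_{n,m+1}\J=\delta_{nm}$. For $n\ge1$ we have $\K_{nm}-\J\K_{n-1,m}=\delta_{nm}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\le0$ the $w$-integral in $\mathcal I^>$ vanishes. Since $W_{ij}$ is a polynomial, this gives (1). For (2) use the first form in \eqref{two}. The single integral contributes $\delta_{nm}$ to both identities. The term $\mathcal I^<$ contributes nothing to the first, because $(w-\J)p(w)=0$. It contributes nothing to the second, because $((z-\J)r(z))_i=\delta_{i0}$ and $z^{n-1}e^{-tz}/(z-w)$ is analytic in $|z|<|w|$.
\end{proof}

\section{The law of the height at a point}\label{sec:one}

\subsection{The random matrix identity}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $T_n$ send an entire function to its Taylor polynomial of degree $n-1$ at $0$. Put $\mathcal P=e^{-tz}\,T_n\,e^{tz}$ and $\mathcal A=1+(s-1)\mathcal P$. For $z\neq0$ and a small circle around $0$,
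\begin{equation}\label{P}
\mathcal Pf(z)=\frac1{2\pi\ii}\oint_0\frac{z^ne^{-tz}}{w^ne^{-tw}}\,\frac{f(w)}{z-w}\,dw .
\end{equation}
When $n=m$, the residue at $w=y$ in \eqref{kernel} cancels the second term. So $\K(n,i;n,j)=\int p_i\,\mathcal Pp_j\,d\mathfrak w$. By Andr\'eief's identity, with $0\le i,j<x$ and $1\le k\le x$,
\[
\E s^{\HH_t(x,n)}=\det\Big(\int p_i\,\mathcal Ap_j\,d\mathfrak w\Big)=\frac1{x!}\int\det\big(p_i(\xi_k)\big)\det\big(\mathcal Ap_j(\xi_k)\big)\prod_k\mathfrak w(d\xi_k).
\]
The law \eqref{OPE} has density $\det(p_i(\xi_k))^2/x!$. Hence the right side is the expectation of
\begin{equation}\label{ratio}
\det\big(\mathcal Af_j(\xi_k)\big)\big/\det\big(f_j(\xi_k)\big),
\end{equation}
where $(f_j)$ is any basis of the polynomials of degree less than $x$.

Let $N_\xi$ be the number of positive eigenvalues of $ZZ^*-t\Xi$, for fixed distinct $\xi_k$. It remains to show that \eqref{ratio} equals $\E s^{N_\xi}$. The matrix is almost surely invertible, so by continuity we may assume that all $\xi_k>0$. Then $N_\xi$ counts the eigenvalues larger than $t$ of the Wishart matrix $\Xi^{-1/2}ZZ^*\Xi^{-1/2}$. Put $m=\min(x,n)$. By the Harish-Chandra--Itzykson--Zuber formula, in its confluent form when $n<x$, the non-zero eigenvalues $y_1,\dots,y_m$ have density proportional to
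\[
\det\big(y_l^{\,n-1-j}\big)_{0\le j<m,\ 1\le l\le m}\ \det\Big[\big(e^{-\xi_ky_l}\big)_{1\le l\le m}\ \Big|\ \big(\xi_k^{\,j-n}\big)_{m\le j<x}\Big]_{1\le k\le x}.
\]
Take $f_j=z^j$. For $j\ge n$ we have $\mathcal Af_j=f_j$. For $j<n$,
\[
\int_0^\infty\frac{y^{n-1-j}e^{-\xi y}}{(n-1-j)!}\,s^{\one(y>t)}dy=\xi^{j-n}\Big(1+(s-1)e^{-t\xi}\sum_{l<n-j}\frac{(t\xi)^l}{l!}\Big)=\xi^{-n}\mathcal Af_j(\xi).
\]
Integrating column by column shows that $\E s^{N_\xi}$ is a multiple of \eqref{ratio}, with a factor that does not depend on $s$. Both equal $1$ at $s=1$.
\end{proof}

\subsection{Decomposition into Bernoulli variables}

The kernel $\K_{nn}$ is not Hermitian, so the usual central limit theorem for determinantal processes does not apply. We use sign changes instead, in the manner of Gantmacher and Krein.

\begin{prop}\label{prop:bern}
$\HH_t(x,n)$ has the law of a sum of independent Bernoulli variables. In particular, it is asymptotically Gaussian whenever its variance tends to infinity.
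\end{prop}

\begin{proof}
By \cite[Sections 1.3 and 7]{A}, the law of level $(n-1,n)$ at time $t>0$ is proportional to $\det(f_k(y_l))\det(g_k(y_l))$. Here $0\le k<n$, $f_k(i)$ is the probability that the birth and death chain goes from $k$ to $i$ in time $t$, and $g_k(i)=Q_i^{(k)}(0)$. Each determinant has a strict constant sign on $y_1<\dots<y_n$. Indeed, the first is a non-intersection probability, and the second is a multiple of the positive harmonic function of \cite{A}. By Cauchy--Binet, $\E s^{\HH_t(x,n)}$ is proportional to
\[
\det\Big(\sum_is^{\one(i<x)}f_k(i)g_l(i)\Big)_{0\le k,l<n}.
\]
The sums converge, since $f_k$ decays faster than any exponential and $g_l$ grows at most exponentially. It is enough to show that this polynomial has only real zeros.

Suppose that it vanishes at $s\notin\mathbb R$. Then there is a non-zero complex combination $f$ of the $f_k$ such that $v(i)=s^{\one(i<x)}f(i)$ is orthogonal to all the $g_l$.

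A real combination of the $f_k$ has at most $n-1$ sign changes. Otherwise, append it as a row to the $f_k$, evaluate at $n+1$ points where it alternates, and expand this vanishing determinant along that row. All terms have the same sign, a contradiction.

A non-zero real sequence $u$ orthogonal to all the $g_l$ has at least $n$ sign changes. Indeed, its support has more than $n$ points. If it had fewer than $n$ sign changes, we could split the support into $n$ consecutive blocks $B_k$ on which the sign is constant. The matrix $\sum_{i\in B_k}|u(i)|g_l(i)$ would be invertible by multilinearity, contradicting orthogonality.

For a complex sequence $u$, let $\operatorname{rot}(u)$ be the sum of the angles, taken in $[0,\pi]$, between consecutive non-zero terms. It equals the integral over $\beta\in[0,\pi]$ of the number of sign changes of $\Re(e^{\ii\beta}u)$. So $\operatorname{rot}(f)\le(n-1)\pi$ and $\operatorname{rot}(v)\ge n\pi$. But $\operatorname{rot}(v)\le\operatorname{rot}(f)+|\arg s|<\operatorname{rot}(f)+\pi$, a contradiction.
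\end{proof}

\section{Limit shape and Gaussian free field}\label{sec:gff}

\subsection{The conformal structure}\label{sec:omega}

For $x<x'$, the matrix $\J_{x'}$ is a rank two perturbation of the direct sum of $\J_x$ and another block. So the measures in \eqref{D} are increasing and equicontinuous in $\chi$, up to errors $O(1/t)$ in their distribution functions. It follows that \eqref{D} always holds along subsequences. It also follows that the convergence in \eqref{D} is locally uniform in $\chi$, and that $\M_\chi$ is increasing in $\chi$, with mass $\chi$. Since $\det\J_x=\prod_{i<x}\lambda(i)\ge\Lambda^{-x}$ and $\Tr\J_x\ge x/\Lambda$, we have
\begin{equation}\label{noatom}
\M_\chi(\{0\})=0,\qquad\int E\,\M_\chi(dE)\ge\chi/\Lambda .
\end{equation}
We assume \eqref{D} for the rest of this section.

We have $\Phi_\chi(z)=z+\chi+\int E(z-E)^{-1}\M_\chi(dE)$. So the points of $\mathbb H$ where $\Im\Phi_\chi>0$ form the set
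\[
D_\chi=\Big\{z\in\mathbb H:\int\frac{E\,\M_\chi(dE)}{|z-E|^2}<1\Big\},
\]
which decreases with $\chi$. Biane \cite{Biane} proved the following for functions of this form. The set $D_\chi$ is the region above the graph of a continuous non-negative function. The map $\Phi_\chi$ is conformal from $D_\chi$ onto $\mathbb H$, and it extends to a $2$-Lipschitz homeomorphism of the closures. Its inverse is $\Omega(\chi,\cdot)$. By reflection, $\Omega(\chi,\cdot)$ is analytic outside a compact real interval, and $\Omega=\nu+O(1)$ at infinity.

On $(-\infty,0)$ the function $\Phi_\chi$ is concave, with limits $-\infty$ and $0$ at the two ends. So it takes each value $\nu<0$ at a point where $\Phi_\chi'>0$, and such a point lies in the closure of $D_\chi$. Thus $\Omega(\chi,\nu)<0$ for $\nu<0$. The function $\log(\Omega/\nu)$ vanishes at infinity and has bounded imaginary part, so
\begin{equation}\label{cauchy}
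\log\frac{\Omega(\chi,\nu)}\nu=\frac1\pi\int_0^\infty\frac{\arg\Omega(\chi,\nu')}{\nu'-\nu}\,d\nu'.
\end{equation}

Given $z\in\mathbb H$, the integral in the definition of $D_\chi$ increases continuously and strictly from $0$ to $\infty$ with $\chi$, by \eqref{noatom}. So $z\in\partial D_\chi$ for exactly one $\chi$, and $z\mapsto(\chi,\Phi_\chi(z))$ is a continuous bijection from $\mathbb H$ to $\mathcal L$. By invariance of domain it is a homeomorphism, with inverse $\Omega$.

\begin{lem}\label{lem:int}
Let $s,s_1,s_2>0$ and $0<\chi_1\le\chi_2$. Write $\Omega_k=\Omega(\chi_k,\cdot)$. Then
\begin{equation}\label{int1}
1-\frac1{2\pi\ii}\oint e^{-s\Phi_\chi(z)}\frac{dz}z=\frac s\pi\int_0^\infty e^{-s\nu}\arg\Omega(\chi,\nu)\,d\nu
\end{equation}
and
\begin{multline}\label{int2}
\frac1{(2\pi\ii)^2}\oint\!\!\oint_{|z_1|<|z_2|}\frac{e^{-s_1\Phi_{\chi_1}(z_1)-s_2\Phi_{\chi_2}(z_2)}}{(z_1-z_2)^2}\,dz_1dz_2\\
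=s_1s_2\int_0^\infty\!\!\int_0^\infty e^{-s_1\nu_1-s_2\nu_2}\,\mathcal G(\Omega_1(\nu_1),\Omega_2(\nu_2))\,d\nu_1d\nu_2 .
\end{multline}
\end{lem}

\begin{proof}
For \eqref{int1}, substitute $z=\Omega(\chi,\nu)$ on a large contour. Write $dz/z=d\nu/\nu+d\log(\Omega/\nu)$, integrate by parts and use \eqref{cauchy}.

For \eqref{int2}, let $f_k(\nu)=e^{-s_k\nu}$. For large $z$, the same substitution and an integration by parts give
\[
u(z):=\frac1{2\pi\ii}\oint\frac{f_1(\Phi_{\chi_1}(z_1))}{z-z_1}\,dz_1=\frac1{2\pi\ii}\int_0^\infty f_1'(\nu)\log\frac{z-\overline{\Omega_1(\nu)}}{z-\Omega_1(\nu)}\,d\nu,
\]
where we have collapsed the $\nu$-contour on the real line. The logarithm is analytic off the vertical segment from $\overline{\Omega_1(\nu)}$ to $\Omega_1(\nu)$. So the right side continues $u$ to $D_{\chi_1}\supset D_{\chi_2}$ and to its mirror image. On the closure of $D_{\chi_1}$ we have $|z-\Omega_1(\nu)|\ge|\Phi_{\chi_1}(z)-\nu|/2$, so the logarithms are uniformly integrable in $\nu$. Hence $u$ is bounded on $D_{\chi_1}$, and
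\[
\Im u(z)=-\pi\int_0^\infty f_1'(\nu)\,\mathcal G(z,\Omega_1(\nu))\,d\nu
\]
is continuous up to the boundary. The left side of \eqref{int2} equals
\[
-\frac1{2\pi\ii}\oint f_2(\Phi_{\chi_2}(z))u'(z)\,dz=\frac1{2\pi\ii}\oint f_2'(\nu)u(\Omega_2(\nu))\,d\nu=-\frac1\pi\int_{\mathbb R} f_2'(\nu)\,\Im u(\Omega_2(\nu))\,d\nu .
\]
This is the right side of \eqref{int2}.
\end{proof}

\subsection{Cumulants of vertical increments}

Let $\Delta(x,n)=\HH_t(x,n+1)-\HH_t(x,n)$ and $B_x=\Pi_x\J-\J\Pi_x$. The only non-zero entries of $B_x$ are $B_x(x-1,x)=b_x$ and $B_x(x,x-1)=-b_x$. We write $\cum$ for the joint cumulant.

\begin{prop}\label{prop:cum}
Let $x_1,\dots,x_d\ge1$ be distinct, and let $n_1,\dots,n_d\ge0$. Then
\begin{multline*}
\cum\big(\Delta(x_1,n_1),\dots,\Delta(x_d,n_d)\big)\\
=(-1)^{d-1}\sum_\sigma\sum_{i_k,j_k}\prod_{k=1}^dB_{x_k}(j_k,i_k)\,\K(n_k,i_k;n_{\sigma k}+1,j_{\sigma k}),
\end{multline*}
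where $\sigma$ runs over the $d$-cycles.
\end{prop}

\begin{proof}
We work with block matrices indexed by the levels $n\ge0$. Level $0$ is empty, which is consistent with $\K_{n0}=0$. Put $h_n=\sum_{k:n_k=n}\epsilon_k\Pi_{x_k}$ and $h_{-1}=0$. Let $U$ and $U'$ be block diagonal with blocks $e^{h_{n-1}}$ and $e^{-h_n}$. Since the process is determinantal,
\[
\E\exp\sum_k\epsilon_k\Delta(x_k,n_k)=\det\big(1+(UU'-1)\K\big).
\]
Define $D$ and $V$ by their non-zero blocks:
\[
D_{nn}=1,\qquad D_{n+1,n}=-\J,\qquad V_{n+1,n}=\J-e^{-h_n}\J e^{h_n}.
\]
Then $U(D+V)U'=D+UU'-1$. Lemma \ref{lem:K} gives $\K D=1$ and $(U-1)D\K=U-1$. Therefore
\[
U(1+V\K)\big(1+D(U'-1)\K\big)=U\big(1+[(D+V)U'-D]\K\big)=1+(UU'-1)\K .
\]
All products are finite sums, because $U-1$, $U'-1$ and $V$ have finitely many non-zero entries and $D$ has finitely many in each row and column. Next,
\[
\det\big(1+D(U'-1)\K\big)=\det\big(1+(U'-1)\K D\big)=\det U'=1/\det U.
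\]
So the expectation equals $\det(1+V\K)$. Since the $x_k$ are distinct, $V$ is a sum of $d$ matrices, of which the $k$-th depends only on $\epsilon_k$. It equals $\epsilon_kB_{x_k}+O(\epsilon_k^2)$, placed in the block $(n_k+1,n_k)$. The claim is the coefficient of $\epsilon_1\cdots\epsilon_d$ in $\log\det(1+V\K)$.
\end{proof}

For $s>0$ put $q=e^{-s/t}$ and
\[
Y_x(s)=\sum_{n\ge0}q^n\Delta(x,n)=(q^{-1}-1)\sum_{n\ge1}q^n\HH_t(x,n).
\]

\begin{prop}\label{prop:Y}
Fix $M$ and $s,s_1,\dots,s_d>0$. The following hold uniformly as $t\to\infty$.
\begin{enumerate}
\item For $1\le x\le Mt$, $\frac st\E Y_x(s)$ differs by $o(1)$ from \eqref{int1} with $\chi=x/t$.
\item Let $1\le x_1<\dots<x_d\le Mt$ have gaps at least $\log^2t$. For $d\ge3$, the cumulant $\cum(Y_{x_1}(s_1),\dots,Y_{x_d}(s_d))$ is $o(1)$. For $d=2$ it differs by $o(1)$ from \eqref{int2} with $\chi_k=x_k/t$.
\end{enumerate}
\end{prop}

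\begin{proof}
Define
\[
F_{x,s}(z)=-e^{t(q-1)z}\sum_{i,j}B_x(j,i)\,p_j(qz)\,r_i(z).
\]
By \eqref{GW},
\[
F_{x,s}(z)=e^{t(q-1)z}\,\frac{p_x(qz)}{p_x(z)}\Big(1+b_xG_{xx}(z)\Big(\frac{p_{x-1}}{p_x}(z)-\frac{p_{x-1}}{p_x}(qz)\Big)\Big).
\]
On compact subsets of $\{|z|\ge8\Lambda\}$ the last factor is $1+O(1/t)$. Also $p_x(qz)/p_x(z)=\prod_j\big(1+(q-1)z/(z-E^x_j)\big)$. So on these sets
\begin{equation}\label{F}
F_{x,s}(z)=e^{-s\Phi_{x/t}(z)}+o(1).
\end{equation}

For $d=1$ use the second form in \eqref{two}, with $q|z|<|w|<|z|$. The term containing $W$ contributes $1$ to $\E\Delta(x,n)$. Summing the geometric series gives
\[
\E Y_x(s)=\frac1{1-q}\Big(1-\frac1{2\pi\ii}\oint F_{x,s}(z)\frac{dz}z\Big),
\]
which proves (1).

Let $d\ge2$ and $q_k=e^{-s_k/t}$. Multiply the formula of Proposition \ref{prop:cum} by $\prod q_k^{n_k}$ and sum over $n_k\ge0$. The sum may be extended to $\mathbb Z^d$. Indeed, if $n_{\sigma k}<0$ in a non-zero term, then Lemma \ref{lem:K}(1) forces $n_k<0$ and $x_k<x_{\sigma k}$. This propagates around the cycle, which is impossible.

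Fix $\sigma$. If $x_k>x_{\sigma k}$, the $k$-th factor $\K$ equals $\mathcal I^>$, because $W$ vanishes. If $x_k<x_{\sigma k}$, write it as $\mathcal I^<$ plus the integral of $G$ in \eqref{two}. After expanding the product, each step $k\to\sigma k$ has type $>$, type $<$ or type $G$. At least one step has type $>$.

Consider one such term. Choose radii $\rho_k=9\Lambda+O(1/t)$ such that $\log(\rho_k/(q_{\sigma k}\rho_{\sigma k}))$ equals $0$ for steps of type $G$, equals $-1/t$ for steps of type $<$, and is at least $c/t$ for steps of type $>$. This is possible because the only constraint is that these logarithms add up to $\sum s_k/t$. Each factor is a Laurent coefficient of a function analytic near $|z_k|=\rho_k$, $|w_{\sigma k}|=q_{\sigma k}\rho_{\sigma k}$. The corresponding powers of the radii cancel against $\prod q_k^{n_k}$. What remains of the factor decays exponentially in $|n_k-n_{\sigma k}|$ for type $G$, and in $|n_k|+|n_{\sigma k}|$ for the other types. So the sum over $\mathbb Z^d$ converges absolutely.

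By Parseval's identity, the sum over $n_k$ sets $w_k=q_kz_k$. A step of type $G$ also sets $z_k=w_{\sigma k}$. We are left with a contour integral of a product of the following factors, apart from the entries of $B_{x_k}$.
\begin{itemize}
\item For each step of type $>$ or $<$, the factor $(z_k-w_{\sigma k})^{-1}$. It is $O(t)$.
\item For each step of type $G$, the factor $G_{i_kj_{\sigma k}}(z_k)$. It is $O(2^{-\log^2t})$ by the Neumann series.
\item For each maximal string $k\to\dots\to l$ of steps of type $G$, possibly with $k=l$, the factor $e^{t(w_k-z_l)}p_{j_k}(w_k)r_{i_l}(z_l)$. Here $w_k/z_l=1+O(1/t)$, so $p_{j_k}(w_k)/p_{j_k}(z_l)=O(1)$. Also $j_k\le i_l+1$, so $p_{j_k}(z_l)r_{i_l}(z_l)=O(1)$ by \eqref{GW}. The factor is therefore $O(1)$.
\end{itemize}
Hence all terms with a step of type $G$ are $o(1)$. In the remaining term we may move the contours to fixed circles $|z_1|<\dots<|z_d|$, the same for all $\sigma$, without crossing a pole. So the cumulant equals
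\[
-\frac1{(2\pi\ii)^d}\oint\!\cdots\!\oint\prod_kF_{x_k,s_k}(z_k)\sum_\sigma\prod_k\frac1{z_k-q_{\sigma k}z_{\sigma k}}\,dz_1\cdots dz_d+o(1).
\]
Now use \eqref{F} and $q_k\to1$. For $d=2$ we get \eqref{int2}. For $d\ge3$ we have $\sum_\sigma\prod_k(z_k-z_{\sigma k})^{-1}=0$. Indeed, inserting $d$ between $k$ and $l$ in a $(d-1)$-cycle multiplies the product by $(z_d-z_l)^{-1}-(z_d-z_k)^{-1}$, and these factors add up to zero around the cycle.
\end{proof}

\subsection{Proofs of the limit theorems}

\begin{lem}\label{lem:harris}
Any two heights $\HH_t(x,n)$ and $\HH_t(x',n')$ have non-negative covariance.
\end{lem}

\begin{proof}
Order the configurations coordinatewise. Attach independent right and left clocks to each pair consisting of a particle label and a site, and run two configurations $X\le X'$ with the same clocks.

A right jump can break the order only if it moves, in $X$, a particle whose position is the same in $X$ and $X'$. In $X$, that particle is joined to the one that jumps by a chain of tight interlacing constraints. Since $X\le X'$ and $X'$ interlaces, the whole chain has the same positions in $X'$. The jump is not blocked in $X'$, because the particle that could block it is at least as far right as in $X$. So the same chain moves in $X'$. Left jumps are symmetric, and the dynamics are monotone.

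Every transition is between comparable configurations. Harris's theorem \cite{Harris} says that for a monotone chain with this property on a finite partially ordered set, started from a point, any two increasing functions are non-negatively correlated at each time. To apply it, keep finitely many levels and switch off the right clocks of the $k$-th particle of each level at the sites $\ge L+k$. Then let $L\to\infty$. Both heights are decreasing functions of the configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gff}]
Write $\bar Y=Y-\E Y$ and $L=\lceil\log^2t\rceil$. We first bound the moments of one column. Let $d$ be even. By Proposition \ref{prop:Y}(2), $\E\prod_{k=1}^d\bar Y_{x+kL}(s)=O(1)$. Since $|Y_{x+1}-Y_x|\le1$, each factor is within $2dL$ of $\bar Y_x(s)$. So the product is at least $2^{-d}\bar Y_x(s)^d-CL^d$, and $\E\bar Y_x(s)^d\le CL^d$.

Let $f(\chi,\nu)=g(\chi)\one(\chi\le M)e^{-s\nu}$ with $g$ continuous. Then
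\[
\langle f\rangle_t=\frac{1+o(1)}{st}\sum_{1\le x\le Mt}g(x/t)\,\bar Y_x(s).
\]
Expand a joint cumulant of $d$ such variables as an average over $d$-tuples of columns. The tuples with a gap smaller than $L$ form a fraction $O(L/t)$, and each has cumulant $O(L^d)$. They are therefore negligible, and Proposition \ref{prop:Y} applies to the others. So the cumulants of order $d\ge3$ tend to zero, and by \eqref{int2} the covariance has the stated limit. This proves the theorem, with convergence of variances, for linear combinations of such functions.

Now let $f$ be continuous, with compact support contained in $\{\chi\le M\}$. Put $f_0=\one(\chi\le M)e^{-\nu}$. By the Weierstrass theorem in the variables $\chi$ and $e^{-\nu}$, for each $\epsilon>0$ there is a linear combination $\tilde f$ as above with $|f-\tilde f|\le\epsilon f_0$. Lemma \ref{lem:harris} gives
\[
\Var\langle f-\tilde f\rangle_t\le\epsilon^2\Var\langle f_0\rangle_t\le C\epsilon^2.
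\]
The limiting variance obeys the same bound, since $\mathcal G\ge0$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The rescaled heights and their means are uniformly Lipschitz, up to errors $O(1/t)$. Let $\tilde{\mathfrak h}$ be a locally uniform limit point of the means. By Proposition \ref{prop:Y}(1), for all $s>0$,
\[
s\int_0^\infty e^{-s\nu}\tilde{\mathfrak h}(\chi,\nu)\,d\nu=\frac1\pi\int_0^\infty e^{-s\nu}\arg\Omega(\chi,\nu)\,d\nu .
\]
So $\tilde{\mathfrak h}=\mathfrak h$. By Theorem \ref{thm:gff}, $t^{-1}\langle f\rangle_t\to0$ in probability for every bump function $f$. With the Lipschitz bound this gives locally uniform convergence in probability.

By \eqref{cauchy}, $\mathfrak h$ determines $\Omega$, hence $\Phi_\chi$ near infinity, hence $\M_\chi$. So if the rescaled height has a deterministic limit, all subsequential limits in \eqref{D} coincide.
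\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first sentence of (1) follows from the two theorems. Under the condition on the rates, the trace norm of $\J_x-\J'_x$ is $o(t)$, so the densities of states agree.

For (2), the derivative in $\nu\in\mathbb H$ of $\nu\log\Omega-\Omega-\int\log(\Omega-E)\,\M_\chi(dE)$ is $\log\Omega$. For $\nu<0$ its imaginary part is $\pi(\nu-\chi)$. So if $\Omega(\chi,\nu)=z\in I$, then
\[
\mathfrak h(\chi,\nu)=\chi-\M_\chi((z,\infty))=\chi\,\mathsf N([0,\inf I]).
\]
A point $z\in I$ lies in the closure of $D_\chi$ as soon as $\chi\int E(z-E)^{-2}\mathsf N(dE)<1$. The corresponding points $(\chi,\Phi_\chi(z))$ fill a neighbourhood of $\{0\}\times I$.
\end{proof}

\section{Local statistics and variance}\label{sec:contours}

In this section constants depend only on $A$ and $\Lambda$, the time $t$ is large, and $\delta=t^{-1/2}$.

\subsection{Descent contours for all environments}

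Let $\xi$ be $A$-regular with distinct positive entries, and write $\omega=Re^{\ii\theta}$. Let $\phi$ be the positive multiple of $z^ne^{-tz}/\prod_j(z-\xi_j)$ with $|\phi(\omega)|=1$. Let $\mathsf d(z)$ be the distance from $z$ to $\{\omega,\bar\omega\}$.

The rational function $zS_\xi'(z)=n-x-tz-\sum_j\xi_j/(z-\xi_j)$ vanishes at $\omega$ and $\bar\omega$. Comparing poles gives
\begin{equation}\label{factor}
zS_\xi'(z)=-(z-\omega)(z-\bar\omega)\sum_j\frac{\xi_j}{|\omega-\xi_j|^2(z-\xi_j)} .
\end{equation}
Letting $z\to\infty$ and $z\to0$ we get
\begin{equation}\label{sums}
\sum_j\frac{\xi_j}{|\omega-\xi_j|^2}=t,\qquad\sum_j\frac{R^2}{|\omega-\xi_j|^2}=n .
\end{equation}

Consider the curve
\[
z=Re^{s+\ii\varphi(s)},\qquad \varphi(s)=\arccos\Big(\frac{s\cos\theta}{\sinh s}\Big).
\]
It starts at $0$ and passes through $\omega$. Stop it when $|z|=R+8\Lambda$, and continue along that circle to the positive axis. Together with its mirror image this gives a closed contour $\Gamma$, which we orient positively. It encloses all the $\xi_j$ and the arc $\mathsf C_+$, while $\mathsf C_-$ lies outside.

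\begin{lem}\label{lem:contours}
For $z\in\Gamma$ and $w\in\mathsf C$,
\begin{gather*}
|z-w|\ge c\,(\mathsf d(z)+\mathsf d(w)),\\
|\phi(z)|\le e^{-ct\min(\mathsf d(z),\eta)^2},\qquad|\phi(w)|\ge e^{ct\min(\mathsf d(w),\eta)^2}.
\end{gather*}
Moreover $\int_\Gamma|\phi||dz|\le C\delta$, and $|\log|\phi(z)||\le Ct\,\mathsf d(z)^2$ for all $z$ with $\mathsf d(z)\le\eta/2$. If $\eta\ge1/A$, then also $|\phi(z)|\le e^{-ct}(2|z|/R)^{ct}$ for $z\in\Gamma$ with $|z|\le R/2$.
\end{lem}

\begin{proof}
By symmetry we work in the upper half-plane. With $h(s)=s/\sinh s$ we have $|\varphi'|\le|h'|/\sqrt{1-h^2}\le C$. So, apart from the final arc, $\Gamma$ is a Lipschitz graph over $|z|$. Hence $\mathsf d(z)\le C\big||z|-R\big|\le C|z-w|$, which gives the first inequality.

By \eqref{factor}, $dS_\xi=-\kappa(z)\,d\Theta$, where
\[
d\Theta=\frac{(z-\omega)(z-\bar\omega)}{z^2}\,dz,\qquad \kappa(z)=\sum_j\frac{\xi_j\,z}{|\omega-\xi_j|^2(z-\xi_j)} .
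\]
In $\mathbb H$,
\begin{equation}\label{imk}
\Im\kappa(z)=-\Im z\sum_j\frac{\xi_j^2}{|\omega-\xi_j|^2|z-\xi_j|^2}<0 .
\end{equation}
With $z=Re^\zeta$ we may take $\Theta=2R(\sinh\zeta-\zeta\cos\theta)$. So $\Re\Theta=0$ both on $\mathsf C$ and on the curve, and along either of them
\[
d\log|\phi|=\Im\kappa\cdot d\,\Im\Theta .
\]
The form $d\Theta$ vanishes only at $\omega$, and $\Theta-\Theta(\omega)\sim\ii\eta(\zeta-\ii\theta)^2$ there. So, moving away from $\omega$, $\Im\Theta$ increases along the curve and decreases along $\mathsf C$. By \eqref{imk}, $|\phi|$ decreases along the curve and increases along $\mathsf C$.

On the final arc of $\Gamma$, the derivative of $\log|\phi|$ with respect to $\Re z$ is $-t+\sum_j\xi_j|z-\xi_j|^{-2}$. This is negative by \eqref{sums}, because $|z-\xi_j|>|\omega-\xi_j|$. So $|\phi|$ keeps decreasing there.

For $\mathsf d(z)\le\eta/2$, $|d\Theta/dz|$ is comparable to $\eta\,\mathsf d(z)$. In the same disc $|\Im\kappa|\ge ct/\eta$ by regularity, and $|\kappa|\le Ct/\eta$ by \eqref{sums}. Integrating gives the bounds on $|\phi|$ inside the disc, and monotonicity extends them along the contours. The bound on $\int_\Gamma|\phi|$ follows, since $t\eta^2\ge c\log^2t$.

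Finally let $\eta\ge1/A$, and let $z\in\Gamma$ with $|z|\le R/2$. Then $\Im z\ge|z|\sin\theta\ge c|z|$. So $|\Im\kappa|\ge ct|z|$ and $|d\Theta/dz|\ge c|z|^{-2}$. Integrating gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\xi=(E^x_j)$, so that $\phi$ is a multiple of $z^ne^{-tz}/p_x(z)$. In $\mathcal I^>$, move the $w$-contour to $\mathsf C$ and then the $z$-contour to $\Gamma$. The contour $\Gamma$ meets $[0,4\Lambda]$ only at $0$, and non-tangentially. This is harmless because $n'\ge ct$ by \eqref{sums}. For $w\in\mathsf C_-$ we cross the pole $z=w$, which contributes $\frac1{2\pi\ii}\int_{\mathsf C_-}z^{n'-m'}r_ip_j\,dz$. By \eqref{GW} and \eqref{two} this gives the main terms. The remainder is
\[
\frac1{(2\pi\ii)^2}\oint_{\mathsf C}\oint_\Gamma\frac{\phi(z)}{\phi(w)}\cdot z^{n'-n}r_i(z)p_x(z)\cdot w^{n-m'}\frac{p_j(w)}{p_x(w)}\cdot\frac{dz\,dw}{z-w}.
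\]
By \eqref{GW} and the recurrence, $|r_ip_x|\le C/|z|$ on $\Gamma$ and $|p_j/p_x|\le C/|\Im w|$ on $\mathsf C$. The negative powers of $|z|$ are absorbed by the last bound of Lemma \ref{lem:contours}. For $|\arg w|\le1/t$, the quantity $|p_j(w)e^{tw}|$ is at most a constant times its value at $\arg w=1/t$, because the zeros of $p_j$ are positive. Near $-R$ the ratio $p_j/p_x$ is bounded. So Lemma \ref{lem:contours} bounds the integrand by
\[
C\,\frac{e^{-ct(\mathsf d(z)^2+\mathsf d(w)^2)}}{\mathsf d(z)+\mathsf d(w)},
\]
whose integral is $O(t^{-1/2})$.
\end{proof}

\subsection{Mean and variance for a fixed spectrum}

\begin{prop}\label{prop:wishart}
If $\xi$ is $A$-regular with distinct entries, then the number $N_\xi$ of positive eigenvalues of $ZZ^*-t\Xi$ satisfies
\[
\E N_\xi=x+\frac1\pi\Im S_\xi(\omega)+O(1),\qquad\Var N_\xi=\frac1{2\pi^2}\log(t\eta^2)+O(1).
\]
\end{prop}

\begin{proof}
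By continuity we may assume that all $\xi_j>0$.

\textit{Exact formulas.} Let $c_j$ be the residue of $\phi$ at $\xi_j$. Put $\phi_-=\sum_jc_j/(z-\xi_j)$, so that $\phi_+=\phi-\phi_-$ is entire. Take the Lagrange basis at the nodes $\xi_j$ in \eqref{ratio} and use \eqref{P}. After a diagonal conjugation we get $\E s^{N_\xi}=\det(1+(s-1)L)$, where
\[
L_{jk}=-\frac{c_j}{2\pi\ii}\oint_0\frac{dw}{\phi(w)(w-\xi_j)(w-\xi_k)} .
\]
So $\E N_\xi=\Tr L$ and $\Var N_\xi=\Tr L-\Tr L^2$, with
\[
\Tr L=\frac1{2\pi\ii}\oint_0\frac{\phi_-'}\phi\,dw,\qquad\Tr L^2=\frac1{(2\pi\ii)^2}\oint_0\oint_0\frac{\phi_-[w,w']^2}{\phi(w)\phi(w')}\,dw\,dw'.
\]
If one factor $\phi_-[w,w']$ in the last integral is replaced by $\phi[w,w']$, the result is $\Tr L$. To see this, take $|w|>|w'|$ and write the new integrand as $\big(1/\phi(w')-1/\phi(w)\big)\phi_-[w,w']/(w-w')$. Integrate the first part in $w$ and the second in $w'$. We conclude that
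\begin{equation}\label{exact}
\E N_\xi=n-\frac1{2\pi\ii}\oint_{\mathsf C}\frac{\phi_+'}\phi\,dw,\qquad
\Var N_\xi=\frac1{(2\pi\ii)^2}\oint_{\mathsf C}\oint_{\mathsf C}\frac{\phi_+[w,w']\,\phi_-[w,w']}{\phi(w)\phi(w')}\,dw\,dw'.
\end{equation}
We could move the contours to $\mathsf C$ because these integrands have no poles at the $\xi_j$.

\textit{The Cauchy transform.} Let $u(w)=\frac1{2\pi\ii}\oint_\Gamma\phi(z)(z-w)^{-1}dz$. On $\mathsf C$,
\[
\phi_+=u+\phi\,\one_{\mathsf C_-},\qquad\phi_-=-u+\phi\,\one_{\mathsf C_+}.
\]
For $w,w'\in\mathsf C$, Lemma \ref{lem:contours} gives
\begin{equation}\label{ubounds}
|u(w)|\le\frac{C\delta}{\mathsf d(w)},\qquad|u[w,w']|\le\frac{C\delta}{\mathsf d(w)\mathsf d(w')}.
\end{equation}
We may also indent $\Gamma$ so that it avoids the discs $\{\mathsf d<4\delta\}$, while keeping $\int|\phi||dz|\le C\delta$. This shows that $|\phi_\pm|\le C$ on $\{\mathsf d\le3\delta\}$, and hence $|\phi_\pm'|\le C/\delta$ on $\{\mathsf d\le2\delta\}$. In particular $u$ is bounded on $\mathsf C$.

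\textit{The mean.} These bounds and $|\phi|\ge1$ give $\oint_{\mathsf C}|u'/\phi||dw|\le C$. Also $\frac1{2\pi\ii}\int_{\mathsf C_-}S_\xi'\,dw=n-x-\frac1\pi\Im S_\xi(\omega)$. The formula for the mean follows.

\textit{The variance.} Suppose first that $\mathsf d(w)\le\delta$. If $|w-w'|\le\delta$, the integrand in \eqref{exact} is $O(\delta^{-2})$. Otherwise it is $O(|w-w'|^{-2})$, because one of $\phi_\pm(w')$ is bounded and the other is $O(|\phi(w')|)$. So this region contributes $O(1)$, and so does the region $\mathsf d(w')\le\delta$.

On the remaining region put $\varsigma=\one_{\mathsf C_+}-\one_{\mathsf C_-}$. The integrand equals
\[
-\frac{\one(\varsigma(w)\ne\varsigma(w'))}{(w-w')^2}+\frac{u[w,w']}{w-w'}\Big(\frac{\varsigma(w)}{\phi(w')}-\frac{\varsigma(w')}{\phi(w)}\Big)-\frac{u[w,w']^2}{\phi(w)\phi(w')} .
\]
The third term contributes $O(1)$ by \eqref{ubounds}. By symmetry, the integral of the second term is
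\[
\frac1{\pi\ii}\oint_\Gamma\phi(z)\bigg(\mathrm{p.v.}\!\iint\frac{\varsigma(w)}{z-w}\cdot\frac1{\phi(w')(z-w')}\cdot\frac{dw\,dw'}{w-w'}\bigg)dz .
\]
The first two factors in the inner integral have $L^2$ norm $O(\delta^{-1/2})$ on $\mathsf C\cap\{\mathsf d>\delta\}$. The Cauchy singular integral is bounded on $L^2(\mathsf C)$, so the inner integral is $O(1/\delta)$. Hence this term is $O(1)$ as well.

For the first term, let $\delta'\asymp\delta$ be the angular radius of the two removed arcs. Its contribution to the variance is
\[
\frac1{2\pi^2}\int_{-\theta+\delta'}^{\theta-\delta'}\int_{\theta+\delta'}^{2\pi-\theta-\delta'}\frac{d\varphi'\,d\varphi}{4\sin^2\frac{\varphi'-\varphi}2}=\frac1{2\pi^2}\log\frac{\sin^2\theta}{\sin^2\delta'}=\frac1{2\pi^2}\log(t\eta^2)+O(1).\qedhere
\]
\end{proof}

\subsection{Averaging over the spectrum}

Let $\xi$ have law \eqref{OPE}. For bounded real $f$, Andr\'eief's identity gives
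\begin{equation}\label{OPEf}
\E e^{\sum f(\xi_j)}=\det\big(\Pi_xe^{f(\J)}\Pi_x\big),\qquad\Var\sum_jf(\xi_j)=\|\Pi_xf(\J)(1-\Pi_x)\|_2^2,
\end{equation}
where the determinant has size $x$. In particular $\mathcal V_x(z)$ is the variance of $\frac1\pi\sum_j\arg(z-\xi_j)$.

\begin{lem}\label{lem:V}
We have $\mathcal V_x(\ii)\le C$ and $|\mathcal V_x(z)^{1/2}-\mathcal V_x(z')^{1/2}|\le d_{\mathbb H}(z,z')^{1/2}$, where $d_{\mathbb H}$ is the hyperbolic distance.
\end{lem}

\begin{proof}
The matrix $\Pi_x(\arg(z-\J)-\arg(z'-\J))(1-\Pi_x)$ has operator norm at most $\pi$. It is the entrywise imaginary part of $\int_{z'}^z\Pi_xG(\zeta)(1-\Pi_x)\,d\zeta$. By \eqref{GW} the integrand has rank one, and its norm is at most $1/\Im\zeta$. So the trace norm is at most $d_{\mathbb H}(z,z')$, and the squared Hilbert--Schmidt norm is at most $\pi d_{\mathbb H}(z,z')$. For the first claim, integrate from $\ii$ to $\ii\infty$, where the integrand has norm at most $4\Lambda/|\zeta|^2$.
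\end{proof}

\begin{lem}\label{lem:conc}
Let $f$ be a real rational function that vanishes at infinity and whose only poles are a non-real conjugate pair, of order at most two. If $|f|\le1$ on $[0,4\Lambda]$, then $\E\exp\big(\sum_jf(\xi_j)-\sum_jf(E^x_j)\big)\le C$.
\end{lem}

\begin{proof}
Let $\J^0$ be $\J$ with $b_x$ replaced by $0$. By the resolvent identity, $f(\J)-f(\J^0)$ has bounded rank, hence bounded trace norm. Put $F_\tau=\tau f(\J)+(1-\tau)f(\J^0)$. Since $\|F_\tau\|\le1$, the $\tau$-derivative of $\log\det(\Pi_xe^{F_\tau}\Pi_x)$ is at most $e^2$ times that trace norm. At $\tau=0$ the logarithm equals $\sum_jf(E^x_j)$. Now use \eqref{OPEf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\omega$ be the critical point for the list $E=(E^x_j)$. Apply Lemma \ref{lem:conc}, with both signs, to constant multiples of the real and imaginary parts of
\[
\frac\eta{\omega-y},\qquad\frac{\eta^2}{(\omega-y)^2},\qquad\frac{\eta^4y^2}{|\omega-y|^4}.
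\]
Outside an event of probability $O(t^{-10})$, the sums of each of these functions over $\xi$ and over $E$ differ by $O(\log t)$. Suppose that this holds, and put $P_\xi(z)=zS'_\xi(z)$. Then
\[
|P_\xi(\omega)|\le\frac{C\log t}\eta,\qquad|P'_\xi(\omega)-P'_E(\omega)|\le\frac{C\log t}{\eta^2}\le\frac{Ct}{\log t}.
\]
By \eqref{factor}, \eqref{sums} and \eqref{imk}, $|P'_E(\omega)|\asymp t$. Also
\[
\sum_j\frac{\xi_j}{|\omega-\xi_j|^2}=t+\frac{\Im P_\xi(\omega)}\eta\le2t,
\]
so $|P''_\xi|\le Ct/\eta$ on $|z-\omega|\le\eta/2$. By Rouch\'e's theorem, $P_\xi$ has a zero $\omega_\xi$ with
\[
|\omega_\xi-\omega|\le\frac{C\log t}{t\eta}\le\frac{C\eta}{\log t}.
\]
So $\xi$ is $4A$-regular. Moreover $|S_\xi(\omega_\xi)-S_\xi(\omega)|\le Ct|\omega_\xi-\omega|^2\le C$. Proposition \ref{prop:wishart} now gives
\begin{align*}
\Var(N_\xi\mid\xi)&=\frac1{2\pi^2}\log(t\eta^2)+O(1),\\
\E(N_\xi\mid\xi)&=x+\frac{n\theta-t\eta}\pi-\frac1\pi\sum_j\arg(\omega-\xi_j)+O(1).
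\end{align*}
On the exceptional event the errors are $O(t^2)$, so overall they are $O(1)$ in $L^2$. Theorem \ref{thm:matrix} and the law of total variance give the formula. The bound on $\mathcal V_x(\omega)$ follows from Lemma \ref{lem:V}. The variance tends to infinity with $t$, so Proposition \ref{prop:bern} gives the central limit theorem.
\end{proof}

\section{Ergodic environments near the wall}\label{sec:ergodic}

\subsection{Distances smaller than \texorpdfstring{$\sqrt t$}{sqrt t}}

The following result holds in every environment. It shows that the law of the height found at bounded distance from the wall in \cite{A} remains a good approximation up to distance $t^{1/2-\epsilon}$.

\begin{prop}\label{prop:near}
Fix an environment. For almost every $\alpha>0$ the following holds. Let $0<a<\frac12$, $x=\lfloor t^a\rfloor$, $n=\lfloor\alpha t\rfloor$ and $\epsilon>0$, and let $\xi$ have law \eqref{OPE}. Then any two of
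\[
N_\xi,\qquad\#\{j:\xi_j<\alpha\},\qquad x-\frac1\pi\sum_j\arg(\alpha+\ii x^{-1-\epsilon}-\xi_j)
\]
differ by $o(1)$ in $L^2$. In particular $(\Var\HH_t(x,n))^{1/2}=\mathcal V_x(\alpha+\ii x^{-1-\epsilon})^{1/2}+o(1)$.
\end{prop}

\begin{proof}
The measure $\mathfrak m=\sum_ip_i^2\,\mathfrak w/((i+2)\log^2(i+2))$ is finite. So for almost every $\alpha$ we have $\mathfrak m([\alpha-r,\alpha+r])\le C_\alpha r$ for all $r>0$. Fix such an $\alpha$, and put
\[
X(r)=\sum_j\min\big(1,r/|\xi_j-\alpha|\big).
\]
The intensity of $\xi$ is $\sum_{i<x}p_i^2\,\mathfrak w\le Cx\log^2x\cdot\mathfrak m$. Hence $\E X(r)\le Crx\log^2x\log(1/r)$. This tends to zero for $r=x^{-1-\epsilon}$ and for $r=t^{-1/2}$. By Hadamard's inequality, the correlation functions of $\xi$ are bounded by products of the intensity. So $\E X(r)^4\to0$ for the same $r$.

The second and third variables differ by at most $X(x^{-1-\epsilon})$. To compare the first two, write
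\[
t^{-1}ZZ^*-\Xi=(\alpha-\Xi)+V,\qquad V=t^{-1}ZZ^*-\alpha,
\]
so that $\E|V_{jk}|^4\le Ct^{-2}$. Delete the rows and columns with $|\xi_j-\alpha|\le t^{-1/2}$. This changes each of the two counts by at most $X=X(t^{-1/2})$. The remaining matrix is congruent to $\operatorname{sgn}(\alpha-\Xi)+V'$, where $V'=|\alpha-\Xi|^{-1/2}V|\alpha-\Xi|^{-1/2}$. Adding $V'$ changes the number of positive eigenvalues by at most the number of eigenvalues of $V'$ of modulus at least one. That number is at most $\|V'\|_2^2$. By Minkowski's inequality, with sums over the remaining indices,
\[
\E\big(\|V'\|_2^4\mid\xi\big)^{1/2}\le\frac Ct\sum_{j,k}\frac1{|\alpha-\xi_j||\alpha-\xi_k|}\le CX^2 .
\]
Since $\E X^4\to0$, the claim follows.
\end{proof}

\subsection{Facts from Kotani theory}

Let $\mathbf E$ denote expectation over the ergodic environment. Let $\mathbb J$ be the Jacobi matrix on $\ell^2(\mathbb Z)$ built from the two-sided sequence, $\mathbb J_I$ its restriction to an interval $I$, and $\mathbb G(z)=(z-\mathbb J)^{-1}$. Put
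\[
g(z)=\mathbf E\,\mathbb G_{00}(z)=\int\frac{\mathsf N(dE)}{z-E},\qquad \mathsf a(z)=\frac1{b_0\,(z-\mathbb J_{(-\infty,-1]})^{-1}_{-1,-1}},\qquad\mathsf b(z)=b_0\,(z-\mathbb J_{[0,\infty)})^{-1}_{00}.
\]
The Lyapunov exponent is $\gamma(z)=\int\log|z-E|\,\mathsf N(dE)-\mathbf E\log b_0$.

For almost every $\alpha$, the function $g$ has a finite non-tangential limit $g(\alpha)$, with $\Im g(\alpha)=-\pi\varrho(\alpha)$. Also, almost surely, $\mathsf a$ and $\mathsf b$ have finite and distinct non-tangential limits at $\alpha$, since $\mathsf a$, $-\mathsf b$ and $\mathsf a-\mathsf b$ map $\mathbb H$ to $\mathbb H$. We use the following known results, valid for almost every $\alpha$. See \cite{Kotani}, and \cite[Chapter 5]{Teschl} and \cite[Sections 5 and 6]{ALS} for Jacobi matrices.
\begin{itemize}
\item[(K1)] If $\alpha\notin\Sigma_{ac}$, then $\mathsf a(\alpha)$ and $\mathsf b(\alpha)$ are almost surely real.
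\item[(K2)] If $\alpha\in\Sigma_{ac}$, then $\gamma(\alpha)=0$, $\mathsf a(\alpha)=\overline{\mathsf b(\alpha)}$ almost surely, and $\mathbf E|\mathbb G_{00}(\alpha+\ii0)|=\pi\varrho(\alpha)>0$.
\end{itemize}
We also use Kotani's identity. For $y=\Im z>0$ we have $\Im(1/\mathbb G_{00}(z))=y+v_-+v_+$, where $v_\pm>0$ are the contributions of the two half-lines, and $\mathbf E\log(1+y/v_\pm)=2\gamma(z)$. Since $\log(1+s)\ge s/(1+s/2)$, it follows that
\begin{equation}\label{kotani}
\mathbf E|\mathbb G_{00}(z)|\le\frac14\,\mathbf E\Big(\frac1{v_-+y/2}+\frac1{v_++y/2}\Big)\le\frac{\gamma(z)}y .
\end{equation}

For an i.i.d.\ environment $\Sigma_{ac}$ is null. Otherwise, by (K2), $\mathsf a$ would determine $\mathsf b$. Then $b_2^2=\lambda(1)\mu(2)$ would be a function of the rates at the sites $i\le0$, hence constant. This would force both rates to be constant.

From now on $\alpha>0$ is a point where all these statements hold.

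\begin{lem}\label{lem:Vasym}
Let $x\to\infty$ and $\eta\to0$ with $\eta\ge x^{-1+\epsilon}$ for some $\epsilon>0$. Then, in probability,
\[
\frac{2\pi^2\,\mathcal V_x(\alpha+\ii\eta)}{\log(1/\eta)}\longrightarrow\one(\alpha\in\Sigma_{ac}).
\]
\end{lem}

\begin{proof}
Put $\mathsf a_x=p_x/p_{x-1}$ and $\mathsf b_x=r_x/r_{x-1}$. The Christoffel--Darboux formulas for $p$ and $r$, together with \eqref{GW}, give
\[
\mathcal R(z,w):=\sum_{i<x\le j}G_{ij}(z)G_{ij}(w)=-\frac{\mathsf a_x[z,w]\,\mathsf b_x[z,w]}{(\mathsf a_x-\mathsf b_x)(z)\,(\mathsf a_x-\mathsf b_x)(w)} .
\]
Let $y_0=1/\log(1/\eta)$. By Lemma \ref{lem:V}, $\mathcal V_x(\alpha+\ii y_0)=O(\log\log(1/\eta))$. So we may replace $\arg(\alpha+\ii\eta-\J)$ by its difference with $\arg(\alpha+\ii y_0-\J)$, which is $-\int_\eta^{y_0}\Re G(\alpha+\ii y)\,dy$. This replaces $2\pi^2\mathcal V_x$ by
\begin{equation}\label{RR}
\int_\eta^{y_0}\!\!\int_\eta^{y_0}\Re\big(\mathcal R(\alpha+\ii y,\alpha+\ii y')+\mathcal R(\alpha+\ii y,\alpha-\ii y')\big)\,dy\,dy'.
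\end{equation}

The function $\mathsf b_x$ is $\mathsf b$ for the environment shifted by $x$. For $y=\Im z\le1$, the Combes--Thomas estimate \cite{CT} bounds the $(i,j)$ entry of the resolvent of any of our Jacobi matrices by $Cy^{-1}e^{-cy|i-j|}$. By the resolvent identity, $\mathsf a_x$ therefore differs from the shifted $\mathsf a$ by $O(y^{-4}e^{-cxy})$ for bounded $z$. By stationarity, on the set
\[
|\Re z-\alpha|\le\Im z,\qquad\eta/2\le\Im z\le2y_0,
\]
the pair $(\mathsf a_x,\mathsf b_x)$ is uniformly within $o(1)$, in probability, of a pair of constants $(\mathsf a_*,\mathsf b_*)$ that has the law of $(\mathsf a(\alpha),\mathsf b(\alpha))$.

The divided differences at $\alpha+\ii y$ and $\alpha+\ii y'$ are then $o(1)/(y+y')$. Here we use Cauchy's estimate when $y$ and $y'$ are comparable. Those at $\alpha+\ii y$ and $\alpha-\ii y'$ are $(2\Im\mathsf a_*+o(1))/(y+y')$ and $(2\Im\mathsf b_*+o(1))/(y+y')$. So the integrand in \eqref{RR} is $(T+o(1))/(y+y')^2$ uniformly, where by (K1) and (K2)
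\[
T=-\frac{4\,\Im\mathsf a_*\,\Im\mathsf b_*}{|\mathsf a_*-\mathsf b_*|^2}=\one(\alpha\in\Sigma_{ac}).
\]
The integral of $(y+y')^{-2}$ is $(1+o(1))\log(1/\eta)$.
\end{proof}

\subsection{Distances larger than \texorpdfstring{$\sqrt t$}{sqrt t}}

Put $g_x(z)=x^{-1}\Tr(z-\J_x)^{-1}$.

\begin{lem}\label{lem:meso}
Suppose that $\alpha\in\Sigma_{ac}$, or that the environment is i.i.d. Let $x\to\infty$ and $y\to0$ with $y\ge x^{-1+\epsilon}$ for some $\epsilon>0$. Then $g_x(\alpha+\ii y)\to g(\alpha)$ in probability.
\end{lem}

\begin{proof}
A perturbation of bounded rank changes a resolvent by $O(1/\Im z)$ in trace norm. So for every interval $I$,
\begin{equation}\label{block}
\Tr(z-\mathbb J_I)^{-1}=\sum_{i\in I}\mathbb G_{ii}(z)+O(1/\Im z).
\end{equation}
The same holds for $\J_x$, with $I=[0,x)$.

Let $\alpha\in\Sigma_{ac}$. Then $\gamma(\alpha+\ii y)=-\int_0^y\Im g(\alpha+\ii y')\,dy'\sim\pi\varrho(\alpha)y$. By \eqref{kotani}, (K2) and Scheff\'e's lemma, $\mathbb G_{00}(\alpha+\ii y)$ converges in $L^1$ as $y\to0$. The claim follows from \eqref{block}, stationarity and the ergodic theorem.

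Now let the environment be i.i.d. Let $c_r(I)$ be the number of eigenvalues of $\mathbb J_I$ in $[\alpha-r,\alpha+r]$. It is at most $2r|\Im\Tr(\alpha+\ii r-\mathbb J_I)^{-1}|$. So \eqref{block} gives $\mathbf Ec_r(I)\le C(1+r|I|)$. We claim that also
\begin{equation}\label{second}
\big(\mathbf Ec_r(I)^2\big)^{1/2}\le C(1+r|I|).
\end{equation}
The function $c_r$ is additive over two adjacent intervals up to an error of $2$. Put $k=3+\lceil2\mathbf Ec_r(I)\rceil$. Starting from the left end of $I$, cut off successive pieces, ending each one as soon as its count reaches $k$. The lengths of the pieces are i.i.d. Each is at most $|I|$ with probability at most $\mathbf P(c_r(I)\ge k-2)\le\frac12$. So the number $m$ of pieces completed inside $I$ has a geometric tail. Since $c_r(I)\le(m+1)(k+4)$, we get \eqref{second}.

Split $[0,x)$ into blocks of length $\ell=\lfloor\sqrt{x/y}\rfloor$ and one shorter block. Then $\ell y\to\infty$ and $\ell/x\le x^{-\epsilon/2}$. For each block $I$,
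\[
|\Tr(\alpha+\ii y-\mathbb J_I)^{-1}|\le\sum_r\frac{2c_r(I)}r,
\]
where $r$ runs over $O(\log x)$ values $y,2y,4y,\dots$. By \eqref{second}, this has $L^2$ norm $O(\ell\log x)$. The blocks are independent, so the sum of their traces has standard deviation $O(\sqrt{x\ell}\log x)=o(x)$. By \eqref{block}, this sum is $xg_x(\alpha+\ii y)+O(x/(\ell y))$, and its mean is $xg(\alpha+\ii y)+O(x/(\ell y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Let $x=\lfloor t^a\rfloor$, $n=\lfloor\alpha t\rfloor$ and $T=\one(\alpha\in\Sigma_{ac})$. All limits are in probability.

Let $a<\frac12$. By Fubini's theorem, for almost every $\alpha$ Proposition \ref{prop:near} applies almost surely. By Lemma \ref{lem:V}, the values of $\mathcal V_x^{1/2}$ at $\alpha+\ii x^{-1-\epsilon}$ and $\alpha+\ii x^{-1+\epsilon}$ differ by at most $(2\epsilon\log x)^{1/2}$. Apply Lemma \ref{lem:Vasym} at the second point and let $\epsilon\to0$. This gives $2\pi^2\Var\HH_t(x,n)/\log t\to aT$.

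Let $a>\frac12$, in either of the two remaining cases. Then $\varrho(\alpha)>0$. Put $y=x/t$, so that $xy$ grows like $t^{2a-1}$. By Lemma \ref{lem:meso}, $g_x(\alpha+y\zeta)\to g(\alpha)$ for each $\zeta$ on the positive imaginary axis. These functions of $\zeta$ take values in a half-plane. By Vitali's theorem along almost surely convergent subsequences, the convergence is locally uniform in $\zeta\in\mathbb H$. Hence, with $z=\alpha+y\zeta$ and $S=S_{(E^x_j)}$,
\[
\frac{zS'(z)}x=\frac{n-tz}x-z\,g_x(z)\longrightarrow-\zeta-\alpha g(\alpha).
\]
By Hurwitz's theorem, $S$ has a critical point $\omega=\alpha-y(\alpha g(\alpha)+o(1))$, with $\eta\sim\pi\alpha\varrho(\alpha)\,x/t$. Moreover $g_x'(\omega)=o(1/y)$. So, by \eqref{sums},
\[
\sum_j\frac{\eta^2(E^x_j)^2}{|\omega-E^x_j|^4}=\sum_j\Big(\Im\frac\omega{\omega-E^x_j}\Big)^2=\frac12\Big(n+x\,\Re\big(\omega^2g_x'(\omega)\big)\Big)=\frac{\alpha t}2+o(t).
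\]
Thus $(x,n,t)$ is $A$-regular with probability tending to one, for some $A$ that depends on $\alpha$. The hyperbolic distance from $\omega$ to $\alpha+\ii y$ is bounded. Theorem \ref{thm:var} and Lemmas \ref{lem:V} and \ref{lem:Vasym} now give
\[
2\pi^2\Var\HH_t(x,n)=\log\frac{x^2}t+T\log\frac tx+o(\log t)=\big(2a-1+T(1-a)+o(1)\big)\log t .
\]
The coefficient is $a$ when $T=1$ and $2a-1$ when $T=0$. The Gaussian limit follows from Proposition \ref{prop:bern}.
\end{proof}

\begin{rmk}\label{rmk:wegner}
Suppose that all the rates are independent and have $C^1$ densities. Wegner's argument \cite{Wegner} shows that $\mathsf N$ is absolutely continuous. Indeed, $\J_x$ is homogeneous of degree one in the rates. So for a smooth increasing bounded $F$, the sum $\sum_jE^x_jF'(E^x_j)$ equals the sum of $v\,\partial_v\Tr F(\J_x)$ over the at most $2x$ rates $v$. Changing one rate is a perturbation of rank at most two, which changes $\Tr F(\J_x)$ by at most $2\int F'$. Integrating by parts against the densities gives $\int EF'(E)\,\mathsf N(dE)\le C\int F'$. By \eqref{noatom} there is no atom at $0$.
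\end{rmk}

\begin{thebibliography}{99}

\bibitem{A} T. Assiotis, Random surface growth and Karlin--McGregor polynomials, Electron. J. Probab. 23 (2018); arXiv:1709.10444.

\bibitem{A2} T. Assiotis, On some integrable models in inhomogeneous space, arXiv:2310.18055.

\bibitem{AN} T. Assiotis, M. Foster Nyamundanda, Non-colliding space-time inhomogeneous Markov chains, arXiv:2606.27261.

\bibitem{AJ} A. Avila, S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009).

\bibitem{ALS} A. Avila, Y. Last, B. Simon, Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum, Anal. PDE 3 (2010); arXiv:0810.3277.

\bibitem{BN} T. Berggren, M. Nicoletti, Gaussian free field and discrete Gaussians in periodic dimer models, arXiv:2502.07241.

\bibitem{Biane} P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997).

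\bibitem{BF} A. Borodin, P. L. Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, Comm. Math. Phys. 325 (2014).

\bibitem{BK} A. Borodin, J. Kuan, Random surface growth with a wall and Plancherel measures for $O(\infty)$, Comm. Pure Appl. Math. 63 (2010).

\bibitem{BO} A. Borodin, G. Olshanski, The ASEP and determinantal point processes, Comm. Math. Phys. 353 (2017); arXiv:1608.01564.

\bibitem{BD} J. Breuer, M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, Adv. Math. 265 (2014).

\bibitem{BPZ} A. Bufetov, L. Petrov, P. Zografos, Domino tilings of the Aztec diamond in random environment and Schur generating functions, arXiv:2507.08560.

\bibitem{CK} M. Cerenzia, J. Kuan, Hard-edge asymptotics of the Jacobi growth process, arXiv:1608.06384.

\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973).

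\bibitem{EZ} S. M. Ermakov, V. G. Zolotukhin, Polynomial approximations and the Monte-Carlo method, Theory Probab. Appl. 5 (1960).

\bibitem{Harris} T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces, Ann. Probab. 5 (1977).

\bibitem{KL} A. Kassel, T. L\'evy, On the mean projection theorem for determinantal point processes, ALEA 20 (2023).

\bibitem{Ken} R. Kenyon, Height fluctuations in the honeycomb dimer model, Comm. Math. Phys. 281 (2008).

\bibitem{Kotani} S. Kotani, Generalized Floquet theory for stationary Schr\"odinger operators in one dimension, Chaos Solitons Fractals 8 (1997).

\bibitem{Kuan} J. Kuan, The Gaussian free field in interlacing particle systems, Electron. J. Probab. 19 (2014); arXiv:1109.4444.

\bibitem{MT} Q. Moulard, F. Toninelli, Dimers with layered disorder, arXiv:2507.11964.

\bibitem{Ok} A. Okounkov, Infinite wedge and random partitions, Selecta Math. 7 (2001).

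\bibitem{PS} L. Pastur, M. Shamis, Area laws for free fermions in ergodic field: spectral criteria and localisation-based methods, arXiv:2610.41845.

\bibitem{Petrov} L. Petrov, PushTASEP in inhomogeneous space, Electron. J. Probab. 25 (2020).

\bibitem{Teschl} G. Teschl, Jacobi Operators and Completely Integrable Nonlinear Lattices, American Mathematical Society, 2000.

\bibitem{Wegner} F. Wegner, Bounds on the density of states in disordered systems, Z. Phys. B 44 (1981).

\bibitem{Z} P. Zografos, Quenched and annealed CLTs for the one-periodic Aztec diamond in random environment, arXiv:2510.11846.

\end{thebibliography}

\end{document}
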